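\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rs}{\mathfrak{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\NSPACE}{\mathsf{NSPACE}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Nb}{\operatorname{Nb}}
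\newcommand{\dn}{{\downarrow}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sse}{\subseteq}
\newcommand{\sm}{\setminus}

\title{Word Equations over Partially Commutative Structures\\ in Uniform Polynomial Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a system of size $n$ of word equations over a free partially commutative monoid with involution, or over the associated group, with constraints in a finite monoid $N$. Suppose that the commutation is described by $r$ resources. Diekert, Je\.z, Kufleitner, and Thumm showed that the solution set is an EDT0L language whose NFA can be constructed in $\NSPACE(2^{\Oh(r^2)}n\log(n|N|))$. We construct such an NFA in $\NSPACE(r^7n\log(n|N|))$.

Hence satisfiability and finiteness are in $\PSPACE$ even if the commutation graph is part of the input, and the uniform existential theory with constraints is $\PSPACE$-complete. This covers right-angled Artin and Coxeter groups. For a fixed graph and a fixed monoid $N$, nondeterministic space linear in the bit length of the input suffices.
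\end{abstract}

\tableofcontents

\section{Introduction}

A finite graph, whose edges say which generators commute, defines a \emph{trace monoid} and a \emph{free partially commutative group}. The monoids come from combinatorics \cite{CF69} and from the theory of concurrency \cite{Maz77}. The groups include the right-angled Artin groups (RAAGs) and the right-angled Coxeter groups (RACGs). Solvability of equations was shown to be decidable by Matiyasevich \cite{Mat97} for the monoids, and by Diekert and Muscholl \cite{DM06} for RAAGs.

The strongest result so far is due to Diekert, Je\.z, Kufleitner, and Thumm \cite{DJKT}. They describe all solutions of a system of size $n$ by a nondeterministic finite automaton (NFA) labeled by endomorphisms, and they construct it in
\[
\NSPACE\bigl(2^{\Oh(r^2)}\,n\log(n|N|)\bigr).
\]
Here $N$ is the finite monoid that defines the constraints, and $r$ is the number of \emph{resources}, that is, of cliques used to cover the complement of the graph. For a fixed graph this bound is quasi-linear. For the \emph{uniform} problem, where the graph belongs to the input, it is exponential. To our knowledge, no bound below exponential space was known for the uniform problem, even for satisfiability.

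Our main contribution replaces the factor $2^{\Oh(r^2)}$ by $r^7$ and keeps the dependence on $n$ and $N$. So the uniform problem is in $\PSPACE$. This is optimal as a complexity class, because constraints already make the problem $\PSPACE$-hard for free monoids.

The exponential factor in \cite{DJKT} comes from removing commutation in stages. At each stage variables are split, and the new variables are split again later. Our proof has no such stages. For each resource we read a trace as an ordinary word, whose letters are the differences between consecutive prime prefixes. We parse these words by a locally consistent method, and we cut the trace along all the prefixes selected by the parsings. This gives nested partitions of the trace into factors, one partition for each scale. For a product $x=yy'$, the partition of $x$ and the partitions of $y$ and $y'$ do not match. However, at each scale the mismatch is expressed by a set of identities of size polynomial in $r$, and these identities follow from those at the next finer scale. The sets of identities are the states of our automaton.

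\subsection{Related work}

Makanin proved that equations in free monoids and free groups are decidable \cite{Mak77,Mak82}. Plandowski and Rytter \cite{PR98} introduced compression to the subject. Plandowski \cite{Pla04} reached $\PSPACE$ by linking a solution to the given equation through a chain of small equations, one for each scale; our proof has the same overall shape. Involutions and rational constraints were added in \cite{DGH05}. Je\.z's recompression \cite{Jez16} lowered the space to $n\log n$, and later to linear in the bit length \cite{Jez22}. It also led to finite descriptions of all solutions \cite{DJP16} and to their interpretation as EDT0L languages \cite{CDE16}. For partial commutation, see further \cite{DMM99}, the Makanin--Razborov diagrams of \cite{CK11}, and the conference version \cite{DJK16} of \cite{DJKT}.

We use several known ideas. The resource formalism and the form of the main theorem are those of \cite{DJKT}. The passage from monoids to groups is that of \cite{DM06,DJKT}. Our parsing of words is the \emph{restricted recompression} of Kociumaka, Radoszewski, Rytter, and Wale\'n \cite{KRRW24}, see also \cite{KNP23}. Lemma~\ref{lem:local} and the one-round estimate in Lemma~\ref{lem:sparse} are their arguments, adapted to weighted letters. Treating long powers in binary corresponds to the halving of blocks in \cite{CDE16,DJKT}. What is new is the transfer of a parsing from words to traces with polynomial loss (Sections~\ref{sec:clusters} and~\ref{sec:traces}) and its use in Section~\ref{sec:complete}.

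\subsection{Reading the paper}

Section~\ref{sec:main} states the main theorem and derives its consequences. Section~\ref{sec:aut} defines states and transitions; their soundness is immediate. Completeness takes Sections~\ref{sec:clusters} to~\ref{sec:complete}, and the key step is Lemma~\ref{lem:windows}. Section~\ref{sec:words} concerns words only and can be read on its own. Section~\ref{sec:proof} assembles the automaton. The proof does not use the main theorem of \cite{DJKT} or any other decidability result for equations.

\subsection{An application for RAAGs and RACGs}

For groups without constraints, the result reads as follows.

\begin{introtheorem}[see Corollary~\ref{cor:pspace}]
Given a finite graph and a system of equations over its right-angled Artin or Coxeter group, an EDT0L description of all solutions can be computed in polynomial space. In particular, one can decide in $\PSPACE$ whether there is a solution and whether there are infinitely many.
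\end{introtheorem}

\section{Preliminaries}

\subsection{Resource monoids and their groups}

Let $\Rs$ be a set of $r\ge1$ \emph{resources}. A \emph{resource alphabet} $(A,\rho)$ is a set $A$ with an involution $a\mapsto\bar a$, possibly with fixed points, together with nonempty sets $\rho(a)=\rho(\bar a)\sse\Rs$. For words we write $U\equiv V$ if $V$ arises from $U$ by repeatedly swapping adjacent letters with disjoint sets of resources. The classes $[U]$ are called \emph{traces}, and they form the monoid $M=M(A,\rho)$. It has the involution $\ov{a_1\cdots a_m}=\bar a_m\cdots\bar a_1$. The set $\rho(w)$ consists of the resources used by the letters of $w$. For basic facts on traces see \cite{DR95}.

Let $I$ be an irreflexive symmetric relation on $A$ such that $(a,b)\in I$ implies $(\bar a,b)\in I$. Take as resources the sets $\{a,\bar a,b,\bar b\}$ with $(a,b)\notin I$, and let each letter use the sets containing it. Then $M(A,\rho)$ is the usual trace monoid $M(A,I)$, and $r\le|A|^2$.

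The associated group is $G=M/\{a\bar a=1\mid a\in A\}$. It is a RAAG if the involution on $A$ has no fixed point, and a RACG if it is the identity. A trace is \emph{reduced} if it has no factor $a\bar a$. We identify each element of $G$ with its unique reduced representative.

\subsection{Systems with recognizable constraints}

Let $A$ be finite, and let $\mu\colon M\to N$ be a morphism to a finite monoid with involution. As in \cite{DJKT}, we assume that $N$ is \emph{admissible}: its elements have codes of $\Oh(\log|N|)$ bits, and the operations can be computed in that space.

A \emph{system} $\cS$ consists of
\begin{itemize}
\item a finite set $\cX$ of variables with an involution, possibly with fixed points;
\item constraints $\rho(X)=\rho(\bar X)\sse\Rs$ and $\mu(X)=\ov{\mu(\bar X)}\in N$ for $X\in\cX$;
\item finitely many equations $U=V$ with $U,V\in(A\cup\cX)^*$.
\end{itemize}
We extend $\rho$, $\mu$, and $\equiv$ to words over $A\cup\cX$. A \emph{solution in $M$} is a mapping $\sigma\colon\cX\to M$ that respects the involution and satisfies $\rho(\sigma(X))\sse\rho(X)$, $\mu(\sigma(X))=\mu(X)$, and $\sigma(U)=\sigma(V)$ for all variables and equations. For a \emph{solution in $G$}, all $\sigma(X)$ must be reduced and the equations are read in $G$. The \emph{size} of $\cS$ is
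\[
n=r+|A|+|\cX|+\sum_{U=V}(1+|UV|).
\]

\subsection{EDT0L languages}

Let $\widehat C\supseteq A$ be a finite alphabet. We consider NFAs whose transitions are labeled by endomorphisms of $\widehat C^*$ that fix $A$. A path with labels $h_1,\dots,h_m$ has the label $h_m\circ\dots\circ h_1$; reversing all transitions gives the opposite convention. The set of labels of accepting paths is $L(\cA)$. The languages $\{h(d)\mid h\in L(\cA)\}\sse A^*$ with $d\in\widehat C$ are the EDT0L languages \cite{Asv77}. Their images in $M$ are called EDT0L as well, and tuples are described by several letters $d_1,\dots,d_k$. An NFA is \emph{trim} if every state is on an accepting path.

\section{The main results}\label{sec:main}

\subsection{Free resource monoids}

\begin{theorem}\label{thm:main}
There is an $\NSPACE(r^7n\log(n|N|))$-transducer for the following task.

\noindent\textbf{Input:} A resource alphabet $(A,\rho)$ with $r$ resources, a system $\cS$ of size $n$ with constraints in an admissible monoid $N$, and distinct variables $X_1,\dots,X_k$ of $\cS$.

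\noindent\textbf{Output:} An alphabet $\widehat C\supseteq A$ with $|\widehat C|\in\Oh(r^6n)$, letters $d_1,\dots,d_k\in\widehat C$, and a trim NFA $\cA$ such that $h(d_j)\in A^*$ for all $h\in L(\cA)$ and all $j$, and
\begin{equation}\label{eq:main}
\{([h(d_1)],\dots,[h(d_k)])\mid h\in L(\cA)\}=\{(\sigma(X_1),\dots,\sigma(X_k))\mid\sigma\text{ solves }\cS\text{ in }M\}.
\end{equation}
This set is nonempty if and only if $L(\cA)\ne\emptyset$, and it is infinite if and only if $\cA$ has a directed cycle. Both properties can be decided within the same space bound.
\end{theorem}

\begin{remark}\label{rem:more}
We prove slightly more. If the elements of $N$ have codes of $\nu$ bits and the operations take space $\Oh(\nu)$, then the space is $\Oh(r^6n(r+\nu+\log n))$. Moreover, a variable may have a set of permitted values in $N$ instead of a single one, provided that membership can be tested in this space.
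\end{remark}

\subsection{Free partially commutative groups}

\begin{theorem}\label{thm:group}
Theorem~\ref{thm:main} also holds for solutions in $G$, with the same bounds.
\end{theorem}

\begin{proof}
We use two facts from \cite{DM06,DJKT}. First, reduced traces $x,y,z$ satisfy $x=yz$ in $G$ if and only if there are traces $p,q,w$ with
\begin{equation}\label{eq:tripod}
x=pq,\qquad y=pw,\qquad z=\bar wq\qquad\text{in }M.
\end{equation}
Second, let $\min(x)$ and $\max(x)$ be the sets of minimal and maximal letters of $x$. Map a reduced trace $x$ to $(\min(x),\rho(x),\max(x))$ and every other trace to $0$. This is a morphism onto a finite monoid $N_G$ with involution. As $\min(x)$ and $\max(x)$ have at most $r$ elements, the elements of $N_G$ can be stored and multiplied in space $\Oh(r\log n)$.

Introduce variables for the prefixes of both sides of every equation. Then all equations have the form $x=yz$, and we replace each by the three equations \eqref{eq:tripod} with fresh variables. Use constraints in $N\times N_G$. Every variable must have a nonzero second component, and the old variables keep their constraints. The new system has size $\Oh(n)$, and its solutions in $M$ restrict to exactly the solutions of $\cS$ in $G$. Apply Remark~\ref{rem:more} with $\nu\in\Oh(r\log n+\log|N|)$.
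\end{proof}

For the next corollary, constraints are given by a morphism $\mu$ to a monoid of Boolean matrices, as obtained from finite automata. An atomic formula is an equation or a condition on an entry of some $\mu(X)$.

\begin{corollary}\label{cor:pspace}
Let $(A,I)$ be part of the input, and consider $M(A,I)$ or its group.
\begin{enumerate}
\item Satisfiability and finiteness of systems are in $\PSPACE$, and an EDT0L description of all solutions is computable in polynomial space.
\item The existential theory with constraints is $\PSPACE$-complete.
\item A solvable system has a solution whose length is at most doubly exponential in a polynomial of the input size.
\end{enumerate}
\end{corollary}

\begin{proof}
The first item follows from $r\le|A|^2$ and Savitch's theorem.

For the second, guess all values $\mu(X)$ and the truth values of the equations. Two traces $x,y$ differ if and only if $x=pu$ and $y=pv$ for some $p,u,v$ with $\min(u)\neq\min(v)$. The triple $(\min(u),\rho(u),\max(u))$ is a constraint with codes of $\Oh(r\log n)$ bits, so inequations reduce to equations. In the group case, apply this to reduced representatives. Hardness holds already for free monoids \cite{Koz77} and free groups \cite{DGH05}.

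For the third item, take an accepting path without repeated states. It has at most exponentially many transitions, and each of them multiplies lengths by at most a polynomial.
\end{proof}

Je\.z \cite{Jez22} proved that satisfiability in free monoids is in nondeterministic linear space. The next corollary extends this to involution, commutation, groups, and finiteness. It rests on a preprocessing step that could equally be combined with the bound of \cite{DJKT}.

\begin{corollary}\label{cor:linear}
Let $r$ and $|N|$ be bounded, and let the input have $m$ bits, with symbols written in a prefix code. Then Theorems~\ref{thm:main} and~\ref{thm:group} hold with the bound $\NSPACE(m)$.
\end{corollary}

\begin{proof}
A set of distinct bit strings of total length at most $m$ has $\Oh(m/\log m)$ elements. So after deleting repetitions there are $\Oh(m/\log m)$ letters, variables, and equations.

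Parse the sides of the equations as Ziv and Lempel do \cite{ZL78}. The next phrase is the shortest nonempty prefix of the unread part of the current side that is not an earlier phrase; if there is none, it is the whole unread part. At most two phrases per equation are repetitions, so there are $\Oh(m/\log m)$ phrases. Each new phrase is an earlier phrase, or the empty word, followed by one symbol. Introduce an unconstrained variable and a defining equation for each new phrase, and rewrite the equations in these variables. This takes linear space. The new system has size $n\in\Oh(m/\log m)$, so $n\log n\in\Oh(m)$.
\end{proof}

\section{States and transitions}\label{sec:aut}

The rest of the paper proves Theorem~\ref{thm:main}, and all solutions are solutions in $M$. Fix $(A,\rho)$, $\mu$, and a number $K$.

\begin{definition}\label{def:valid}
A \emph{state} is a system whose variables are among $K$ fixed names and which satisfies $\sum_{U=V}(1+|UV|)\le K$. The \emph{final state} has no variables and no equations.

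Let $\cS,\cS'$ be states with variables $\cX,\cX'$. A substitution $h\colon\cX\to(A\cup\cX')^*$ with $\sum_X|h(X)|\le K$, extended by the identity on $A$, is \emph{valid} from $\cS$ to $\cS'$ if the following holds.
\begin{enumerate}
\item For all $X\in\cX$ we have $\rho(h(X))\sse\rho(X)$, $\mu(h(X))=\mu(X)$, and $h(\bar X)\equiv\ov{h(X)}$.
\item For every equation $U=V$ of $\cS$, the word $h(U)$ can be rewritten into $h(V)$ through words of length at most $K$. A step either swaps two adjacent symbols with disjoint resources, or replaces a factor that is one side of an equation of $\cS'$ by the other side.
\end{enumerate}
\end{definition}

\begin{lemma}[Soundness]\label{lem:sound}
If $h$ is valid from $\cS$ to $\cS'$ and $\sigma'$ solves $\cS'$, then $\sigma'h$ solves $\cS$.
\end{lemma}

\begin{proof}
Symbols with disjoint resources have commuting values under $\sigma'$. So no rewriting step changes the value of a word, and the equations of $\cS$ hold. The first condition takes care of the involution and the constraints.
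\end{proof}

A system is \emph{triangular} if all equations have the form $\alpha=\beta\gamma$ with $\alpha,\beta,\gamma\in A\cup\cX\cup\{1\}$, and every variable is the left side of some equation.

\begin{proposition}[Completeness]\label{prop:complete}
There is an absolute constant $c_0$ with the following property. Let $\sigma$ solve a triangular system $\cS$ of size $n$, and let $K\ge c_0r^6n$. Then a sequence of valid substitutions $h_1,\dots,h_m$ leads from $\cS$ to the final state, the substitutions $h_2,\dots,h_m$ are nonerasing, and $\sigma(X)=[h_m\cdots h_1(X)]$ for all variables $X$.
\end{proposition}

\section{Ideals and clusters}\label{sec:clusters}

\subsection{Wires and blocks}

We view a trace $w$ as its labeled partial order of positions. The positions that use a resource $s$ form a chain, the \emph{wire} $s$. Consecutive positions on a wire are joined by an \emph{edge}, directed upwards. The edges generate the order, but they need not be Hasse arcs. A trace is \emph{connected} if this graph is; every trace has at most $r$ connected components.

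An \emph{ideal} is a downward closed set of positions, and $\dn p$ is the ideal generated by $p$. An ideal \emph{cuts} an edge if it contains the tail but not the head. It cuts at most one edge of each wire, hence at most $r$ edges. A set $W$ is \emph{convex} if $p\le q\le p'$ and $p,p'\in W$ imply $q\in W$. Such a set is a trace in its own right, and its edges are the edges of $w$ with both ends in $W$. We identify the positions and edges of $w$ with those of $\bar w$.

Let $p_1<\dots<p_m$ be the wire $s$. Put $I_0=\emptyset$ and $I_j=\dn p_j$. The \emph{block} of $p_j$ on this wire is the convex set $B_j=I_j\sm I_{j-1}$. The following simple lemma is the reason why our bounds are polynomial.

\begin{lemma}\label{lem:shadow}
Let $W$ be convex in $w$.
\begin{enumerate}
\item If $p_j\notin W$, then $I_j\cap W$ is empty or contains the last position in $W$ of some wire. At most $r$ different nonempty sets $I_j\cap W$ with $p_j\notin W$ occur.
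\item If $p_j\in W$, then the block of $p_j$ in the trace $W$ is $B_j\cap W$. Among the $j$ with $p_{j-1},p_j\in W$, at most $r-1$ violate $B_j\sse W$. The inclusion holds if $p_{j-1}\in W$ lies above the first position in $W$ of every wire that meets $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A path from $W$ to $p_j\notin W$ leaves $W$ from the last position in $W$ of some wire. So $I_j\cap W$ is determined by the set of wires whose last position in $W$ is below $p_j$. This set increases with $j$.

2. By convexity, the ideal generated by $p_j$ in $W$ is $I_j\cap W$, and $I_{j-1}\cap W=\emptyset$ if $p_{j-1}\notin W$. This gives the first claim. A path from outside $W$ to $p_j\in W$ enters $W$ at the first position in $W$ of some wire. So $I_j\sm W$ is determined by the set of wires whose first position in $W$ belongs to $I_j$. This set is nonempty and increases with $j$. If it is the same for $j-1$ and $j$, then $B_j\sse W$.
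\end{proof}

\subsection{Height functions}

\begin{definition}
A \emph{height function} on $w$ is a mapping $\lambda$ from the edges to $\mathbb N\cup\{\infty\}$ such that every edge $e$ is cut by an ideal that cuts only edges of height at least $\lambda(e)$. The \emph{$i$-clusters} of $\lambda$ are the connected components that remain when all edges of height at least $i$ are deleted.
\end{definition}

The maximum of two height functions is a height function. So is the restriction of a height function to a convex set, which we denote by the same letter. We call $\min(\lambda,i)$ the \emph{truncation} of $\lambda$ at $i$.

\begin{lemma}\label{lem:cluster}
Every $i$-cluster is convex, and all edges inside it have height less than $i$. The $i$-clusters can be listed so that all edges between them go forward. For every such list, $w$ is the product of the clusters. Two such lists differ only by swapping clusters with disjoint resources.
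\end{lemma}

\begin{proof}
Consider the ideals that cut only edges of height at least $i$. Each of them is a union of clusters. Let $f(C)$ be the number of these ideals that contain the cluster $C$. Let an edge of height at least $i$ lead from $C$ to $C'$. Each of the ideals that contains $C'$ also contains $C$, and one of the ideals cuts the edge. Hence $f(C)>f(C')$. So $C\ne C'$, and we may list the clusters by decreasing $f$.

In a list where edges go forward, every initial union is an ideal. Thus the clusters are convex and $w$ is their product. If two clusters share a resource, then its wire leads from one to the other and fixes their order.
\end{proof}

A \emph{piece} is a nonempty connected trace together with a finite-valued height function, up to isomorphism. The pieces form an infinite resource alphabet, where the involution, $\rho$, and $\mu$ come from the underlying trace. We identify the pieces that have one position with the letters of $A$.

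Listing the $i$-clusters as in Lemma~\ref{lem:cluster} gives a word of pieces $\cl{w,\lambda}_i$, which is well defined up to $\equiv$. Its length is at most $r$ plus the number of edges of height at least $i$. If $w=W_1\cdots W_m$ is a factorization into convex sets that are unions of $i$-clusters, then
\begin{equation}\label{eq:split}
\cl{w,\lambda}_i\equiv\cl{W_1,\lambda}_i\cdots\cl{W_m,\lambda}_i.
\end{equation}

\section{Heights in weighted words}\label{sec:words}

In this section letters have positive integer weights, and $\wt$ denotes total weight. A word of length $m$ has $m+1$ \emph{boundaries}. The \emph{distance} of two boundaries is the weight of the factor between them. For an interval $J$ of boundaries, $\wt(J)$ is the distance of its ends. Put
\[
\ell_i=(16/15)^i .
\]
For $\omega\ge1$ let $\kappa_i(\omega)$ be the least of the numbers $1,2,4,\dots$ with $\kappa_i(\omega)\,\omega\ge\ell_i$. If $\omega\le\ell_i$, then $\kappa_i(\omega)\,\omega<2\ell_i$.

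\subsection{Breaks and marks}

A \emph{strategy} chooses for every round $i\ge0$ a \emph{rule}, which is either the symbol $\mathsf{run}$ or a set $L$ of words. It defines the \emph{$i$-breaks} of every word, and the \emph{$i$-phrases} between consecutive $i$-breaks, as follows. All boundaries are $0$-breaks, and the two ends are $i$-breaks for all $i$. An $i$-break between the $i$-phrases $u$ and $v$ is \emph{removed in round $i$} if $\wt(u),\wt(v)\le\ell_i$ and
\begin{itemize}
\item the rule is $\mathsf{run}$ and $u=v$, or
\item the rule is $L$, $u\in L$, and $v\notin L$.
\end{itemize}
The other $i$-breaks are the $(i+1)$-breaks. So a phrase \emph{formed in round $i$} is either a pair $uv$ or a \emph{run} $u^m$ with $m\ge2$. In a run, the boundary after $\xi$ copies of $u$, where $0<\xi<m$, has \emph{index} $\xi$.

\begin{definition}
A boundary is an \emph{$i$-mark} if it is an $i$-break, or if it has index $\xi$ in a run $u^m$ formed in a round $j<i$ and $\kappa_i(\wt(u))$ divides $\xi$. Every $(i+1)$-mark is an $i$-mark. The \emph{height} of a boundary is the supremum of the $i$ for which it is an $i$-mark.
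\end{definition}

\begin{lemma}\label{lem:gap}
If consecutive $i$-marks enclose at least two letters, then their distance is at most $2\ell_i$.
\end{lemma}

\begin{proof}
They lie in an $i$-phrase formed in a round $j<i$. A pair has weight at most $2\ell_j$. In a run $u^m$, consecutive $i$-marks have distance at most $\kappa_i(\wt(u))\wt(u)<2\ell_i$.
\end{proof}

\begin{lemma}\label{lem:sparse}
For $0\le i\le t$ let $\cJ_i$ be a list of intervals of boundaries, taken from any words, with $\sum_{J\in\cJ_i}(1+\wt(J)/\ell_i)\le Q$. Then there is a strategy such that, for every $i\le t$, the intervals of $\cJ_i$ contain $\Oh(Q)$ $i$-marks in total.
\end{lemma}

\begin{proof}
Let $\beta_j(J)$ be the number of $j$-breaks in $J$. Suppose that the rules before round $j$ are fixed. With probability $1/2$ choose the rule $\mathsf{run}$. Otherwise put each of the finitely many relevant $j$-phrases into $L$ independently with probability $1/2$. A break between two phrases of weight at most $\ell_j$ is then removed with probability at least $1/8$. The interval $J$ contains at most $2+2\wt(J)/\ell_j$ other $j$-breaks. Thus
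\[
\mathbb E[\beta_{j+1}(J)]\le\tfrac78\beta_j(J)+2+2\wt(J)/\ell_j .
\]
Define
\[
\Phi_j=\sum_{i=j}^t(9/10)^{i-j}\sum_{J\in\cJ_i}\beta_j(J).
\]
For $i\ge j$ we have $\sum_{J\in\cJ_i}(1+\wt(J)/\ell_j)\le(16/15)^{i-j}Q$. Since $\frac9{10}\cdot\frac{16}{15}=\frac{24}{25}$, we obtain $\Phi_0\le25Q$ and
\[
\mathbb E[\Phi_{j+1}]\le\tfrac{35}{36}\Phi_j+54Q .
\]
So we can choose the rules one after another such that $\Phi_j\le2000Q$ for all $j\le t$. In particular, $\cJ_i$ contains at most $2000Q$ $i$-breaks.

Any other $i$-mark lies in a run, at distance at least $\ell_i$ from its left end. This run is too heavy to be merged before round $i$, so it is an $i$-phrase. Hence any two such marks have distance at least $\ell_i$, and $J$ contains at most $1+\wt(J)/\ell_i$ of them.
\end{proof}

\subsection{Local consistency and periodicity}

Fix any strategy. Two boundaries, possibly in different words, are \emph{$d$-similar} if they are preceded by a common factor of weight at least $d$ and followed by a common factor of weight at least $d$.

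\begin{lemma}\label{lem:local}
Let $p,p'$ be $15\ell_i$-similar. For every $j\le i$, $p$ is a $j$-break if and only if $p'$ is. If their heights truncated at $i$ differ, then they have different indices in runs $u^m$ and $u^{m'}$ with the same $u$, formed in the same round $j<i$.
\end{lemma}

\begin{proof}
We use induction on $i$; the case $i=0$ is trivial. We have $15\ell_{i+1}=15\ell_i+\ell_i$. So if $p,p'$ are $15\ell_{i+1}$-similar, then the boundaries within distance $\ell_i$ of $p$ correspond to those within distance $\ell_i$ of $p'$, and corresponding boundaries are $15\ell_i$-similar. Suppose that $p$ and $p'$ are $i$-breaks. By induction, the $i$-phrase on the left of $p$ has weight at most $\ell_i$ if and only if the one on the left of $p'$ does, and then these phrases are equal. The same holds on the right. Thus round $i$ removes both breaks or neither.

The height of a removed break depends only on the round, the adjacent phrases, and, in a run, the index. This gives the second claim.
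\end{proof}

So marks in long runs are not locally determined. The next two lemmas say where they can disagree, and that they are periodic there.

Fix $i$. The \emph{core} of an occurrence of a factor $f$ consists of its boundaries at distance at least $15\ell_i$ from both ends of $f$. The \emph{zone} of $f$ is the longest initial interval of the core that spells a prefix of $zzz\cdots$ for some nonempty word $z$ with $\wt(z)\le\ell_i$; it is empty if the core is. Neither notion depends on the strategy.

\begin{lemma}\label{lem:zone}
Consider two occurrences of $f$. If a boundary $p$ of the core has different heights, truncated at $i$, in the two occurrences, then $p$ belongs to the zone.
\end{lemma}

\begin{proof}
Take $u$ and $j$ from Lemma~\ref{lem:local}. The core has the same $(j+1)$-breaks in both occurrences. If one of them were to the left of $p$, then the last such break would be the left end of both runs, and the indices would agree. So the part of the core up to $p$ lies in a power of $u$, and $\wt(u)\le\ell_j\le\ell_i$.
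\end{proof}

\begin{lemma}\label{lem:wordper}
Let $z$ be a primitive word with $\wt(z)\le\ell_i$. Let $p,p'$ be boundaries of a factor $z^m$, at distance at least $20\ell_i$ from both of its ends. If $p'$ is $p$ shifted by $\kappa_i(\wt(z))$ copies of $z$, then their heights truncated at $i$ are equal.
\end{lemma}

\begin{proof}
Boundaries of the core of $z^m$ that differ by a shift by copies of $z$ are $15\ell_i$-similar. So for $j\le i$ the set of $j$-breaks in the core is invariant under the shift by $z$. Suppose that the claim fails, and take $u$ and $j<i$ from Lemma~\ref{lem:local}.

If the core contains a $(j+1)$-break, then there is one within distance $\wt(z)$ to the left of $p$. Hence the runs containing $p$ and $p'$ start in the core, and the shift maps one left end to the other. So the indices agree, a contradiction.

Otherwise the whole core lies in a single run of $u$. Both $p$ and its shift by $z$ are $j$-breaks, so a conjugate of $z$ is a power of $u$. As $z$ is primitive, $\wt(u)=\wt(z)$. The indices of $p$ and $p'$ thus differ by $\kappa_i(\wt(u))$, which is a multiple of $\kappa_{i'}(\wt(u))$ for all $i'\le i$. Hence the truncated heights agree, again a contradiction.
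\end{proof}

\section{Heights in traces}\label{sec:traces}

\subsection{Tracks}

The sequence of blocks $B_1,\dots,B_m$ of a wire is a word whose letters are nonempty traces. We give each letter its length as weight. We obtain $r$ such words from $w$ and $r$ from $\bar w$, and call them the $2r$ \emph{tracks} of $w$. The boundary $j\ge1$ of a track \emph{sits at} $p_j$. A boundary $j$ \emph{cuts} the edges cut by $I_j$.

Fix a strategy. For an edge $e$ of $w$ let
\[
\lambda_w(e)=\text{the largest height of a boundary, on any track of $w$, that cuts $e$}.
\]
Every edge is cut by the boundary that sits at its tail on its own wire. The complement of an ideal of $\bar w$ is an ideal of $w$ that cuts the same edges. Hence $\lambda_w$ is a height function. Also $\lambda_{\bar w}=\lambda_w$ under the identification of edges. By this symmetry, it suffices in the proofs below to treat the tracks that come from $w$ itself.

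For an interval $J$ of boundaries of a track, let $\Nb_i(J)$ be the union of the blocks that lie between two boundaries at distance at most $2\ell_i$ from $J$. This set is convex, has at most $\wt(J)+4\ell_i$ elements, and does not depend on the strategy.

\begin{lemma}\label{lem:nb}
If an $i$-cluster $C$ of $\lambda_w$ contains an edge cut by the boundary $j$ of a track, then $C\sse\Nb_i(\{j\})$. Every $i$-cluster has at most $2\ell_i$ positions.
\end{lemma}

\begin{proof}
The boundary $j$ is not an $i$-mark. Let $j^-<j<j^+$ be the nearest $i$-marks. Their ideals are unions of $i$-clusters, so $C\sse I_{j^+}\sm I_{j^-}$. By Lemma~\ref{lem:gap} this set has at most $2\ell_i$ positions. A cluster without edges is a single position.
\end{proof}

\subsection{Periodic factors}

A nonempty trace is \emph{primitive} if it is not a proper power.

\begin{lemma}\label{lem:traceper}
Let $u$ be a connected primitive trace with $|u|\le\ell_i$, and let $F=F_1\cdots F_m$ be a convex subset of $w$, where each $F_j$ is a copy of $u$.
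\begin{enumerate}
\item If $j'\ge j+r$, then every position of $F_j$ is below every position of $F_{j'}$.
\item Call $F_j$ \emph{deep} if $\min(j-1,m-j)\cdot|u|\ge22r\ell_i$. Let $e'$ be the edge $e$ shifted by $\kappa_i(|u|)$ copies. If all ends of $e$ and $e'$ are in deep copies, then $\min(\lambda_w(e),i)=\min(\lambda_w(e'),i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $p\in F_j$, and let $S_d$ be the set of resources used by positions $q\ge p$ in $F_j\cdots F_{j+d}$. If $S_d\ne\rho(u)$, then by connectedness some letter of $u$ uses a resource in $S_d$ and one outside $S_d$. Its copy in $F_{j+d+1}$ is above $p$. So $S_d$ grows until it equals $\rho(u)$, which happens for some $d\le r-1$. All positions in later copies are above $p$.

2. Let the tail of $e$ be in $F_j$. Its head is in $F_j$ or $F_{j+1}$. Consider a boundary that sits at $p$ and cuts $e$. If $p\notin F$, then by Lemma~\ref{lem:shadow} the ideal $\dn p$ meets $F_m$. By the first item it contains $F_1\cdots F_{m-r}$, and hence both ends of $e$, which is impossible. So $p\in F$, and more precisely $p\in F_j\cup\dots\cup F_{j+r}$. The same holds for $e'$. Therefore the shift is a bijection between the boundaries that cut $e$ and those that cut $e'$. We show that it preserves their truncated heights.

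Fix a wire $s\in\rho(u)$, and extend $F$ to the bi-infinite product $P=\cdots F_{-1}F_0F_1\cdots$ of copies of $u$. By the first item, the blocks of the wire $s$ in $P$ are finite and partition $P$. They spell $\cdots zzz\cdots$, where $z$ lists the blocks of the positions of the wire $s$ in one copy. These blocks contain one position from each orbit of the shift by one copy, so $\wt(z)=|u|$.

We claim that $z$ is primitive. Let $z=z_0^d$. Since $P$ is the product of its blocks, moving every block by $|z_0|$ places defines an automorphism $g$ of the labeled order $P$. An isomorphism between finite traces is unique, so $g^d$ is the shift by one copy. Now $g$ acts on each wire as a translation, and it moves forward because $g^d$ does. The ideal $I=\bigcup_{j\le0}F_j$ meets each wire in an initial segment, so $I\sse g(I)$. Thus $F_1=g^d(I)\sm I$ is the product of the $d$ isomorphic traces $g^{a+1}(I)\sm g^a(I)$ with $0\le a<d$. Hence $d=1$.

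Finally, consider a position of the wire $s$ in $F_{j'}$ with $r+2\le j'\le m$. Its predecessor on the wire lies in $F$ and above all of $F_1$. By Lemma~\ref{lem:shadow}, its block is the same in $w$, in $F$, and in $P$. So the track of $w$ has the factor $z^{m-r-1}$. A boundary that sits in $F_j\cup\dots\cup F_{j+r}$, with $F_j$ deep, has distance at least $(j-r-2)|u|\ge20\ell_i$ from the left end of this factor, and at least $(m-j-r)|u|\ge20\ell_i$ from the right end. Lemma~\ref{lem:wordper} applies.
\end{proof}

\subsection{Comparing a product with its factors}

Let $x=yy'$ be a product of traces. We view $y$ and $y'$ as convex subsets of $x$. There are three height functions on $x$:
\begin{itemize}
\item $\lambda_1=\lambda_x$;
\item $\lambda_2$, which is $\lambda_y$ on $y$, is $\lambda_{y'}$ on $y'$, and is $\infty$ on the edges from $y$ to $y'$;
\item $\lambda_3=\max(\lambda_1,\lambda_2)$.
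\end{itemize}
To see that $\lambda_2$ is a height function, use the ideals of $y$ and the ideals $y\cup I$, where $I$ is an ideal of $y'$. An edge is \emph{$i$-bad} if the truncations of $\lambda_1$ and $\lambda_2$ at $i$ differ on it. The number of bad edges is unbounded. But up to isomorphism, all clusters that contain them are found in a small region.

\begin{lemma}\label{lem:windows}
For every product $x=yy'$ and every $i$ there is a list of convex subsets $W$ of $x$, called \emph{windows}, such that
\[
\sum_W\bigl(r+|W|/\ell_i\bigr)\in\Oh(r^4)
\]
and the following holds for every strategy and $\lambda\in\{\lambda_1,\lambda_2\}$. If an $i$-cluster $C$ of $\lambda$ contains an $i$-bad edge, then $C$ is isomorphic to an $i$-cluster of $\lambda$ inside a window, by an isomorphism that preserves the truncations of both $\lambda_1$ and $\lambda_2$ at $i$.
\end{lemma}

\begin{proof}
Let $e$ be an $i$-bad edge in $C$. Note that $C$ is an $i$-cluster of $\lambda_w$ for some $w\in\{x,y,y'\}$. We introduce three kinds of windows. None of them depends on the strategy.

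\emph{Exceptional edges.} Call an edge \emph{exceptional} if it leads from $y$ to $y'$, or if it lies in some $v\in\{y,y'\}$ and is cut by a boundary of a track of $x$ that sits outside $v$. By Lemma~\ref{lem:shadow} there are $\Oh(r^3)$ exceptional edges. For each of them, and each of the traces $x,y,y'$ containing it, choose a boundary $j$ that cuts it and add the window $\Nb_i(\{j\})$. If $e$ is exceptional, then $C$ lies in one of these windows by Lemma~\ref{lem:nb}.

\emph{Margins.} Now let $e$ lie in $v\in\{y,y'\}$ and not be exceptional. In $x$ and in $v$, the edge $e$ is cut by the same boundaries, and these sit in $v$. As $e$ is bad, one of them, say $j$, has different truncated heights in the track of $x$ and in the corresponding track of $v$.

By Lemma~\ref{lem:shadow}, the track of $v$ arises from a factor of the track of $x$ by shrinking at most $r$ blocks. These blocks separate at most $r+1$ common factors $f$, possibly empty, which consist of the same blocks in both tracks. The boundary $j$ belongs to one such $f$. For every $v$, every track, and every $f$, consider four intervals:
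\begin{itemize}
\item the boundaries of $f$ at distance less than $15\ell_i$ from its left end, and likewise from its right end;
\item the boundaries of the zone of $f$ at distance at most $3\ell_i$ from the left end of the zone, and likewise from its right end.
\end{itemize}
For each of these $\Oh(r^2)$ intervals $J$ add the windows $\Nb_i(J)$, computed in $x$ and in $v$. If $j$ lies in one of the intervals, then Lemma~\ref{lem:nb} applies again.

\emph{Zones.} Otherwise, by Lemma~\ref{lem:zone}, $j$ lies in the zone of $f$ at distance more than $3\ell_i$ from both of its ends. Write the zone, once and for all, as $z^az'$ with $\wt(z)\le\ell_i$ and $z'$ a proper prefix of $z$. Let $F\sse v$ be the union of the blocks of $z^a$. By Lemma~\ref{lem:nb} we have $C\sse F$. The product of the blocks of $z$ has a unique maximal position, so it is connected, and so is any root of it. Hence $F=F_1\cdots F_m$, where the $F_k$ are copies of a connected primitive trace $u$ with $|u|\le\ell_i$. Add the two windows
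\[
F^{\mathrm L}=\bigcup_{(k-1)|u|<40r\ell_i}F_k,\qquad F^{\mathrm R}=\bigcup_{(m-k)|u|<40r\ell_i}F_k .
\]
Suppose that $C$ lies in neither. If $C$ meets $F_k$ and $F_{k'}$ with $k<k'$, then it contains $F_{k+r},\dots,F_{k'-r}$, by convexity and Lemma~\ref{lem:traceper}. As $|C|\le2\ell_i$, this gives $(k'-k)|u|\le4r\ell_i$. So every copy $F_k$ that meets $C$ satisfies $\min(k-1,m-k)|u|\ge36r\ell_i$. All edges incident with $C$ run within these copies and their neighbors. These copies are deep, and they remain deep when shifted to the left by $\kappa_i(|u|)$ copies.

By Lemma~\ref{lem:traceper}, applied to $x$ and to $v$, this shift preserves the truncations of $\lambda_1$ and $\lambda_2$ on all edges incident with $C$. So it maps $C$ to an $i$-cluster of $\lambda$ inside $F$, with the same truncated heights. We repeat the shift until the cluster lies in $F^{\mathrm L}$ or $F^{\mathrm R}$.

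In total we have $\Oh(r^3)$ windows of size $\Oh(\ell_i)$ and $\Oh(r^2)$ windows of size $\Oh(r\ell_i)$.
\end{proof}

\begin{lemma}\label{lem:count}
For $0\le i\le t$ let $\mathcal V_i$ be a list of convex subsets of products $x=yy'$ with $\sum_{W\in\mathcal V_i}(r+|W|/\ell_i)\le Q$. Then there is a strategy such that, for all $i\le t$,
\[
\sum_{W\in\mathcal V_i}|\cl{W,\lambda_3}_i|\in\Oh(r^2Q).
\]
\end{lemma}

\begin{proof}
Let $W\in\mathcal V_i$, and consider one of the $6r$ tracks of $x$, $y$, and $y'$. By Lemma~\ref{lem:shadow}, its boundaries that sit in $W$ are covered by at most $r$ intervals of total weight at most $|W|$. Put these intervals into $\cJ_i$. Then $\sum_{J\in\cJ_i}(1+\wt(J)/\ell_i)\le6rQ$. Choose the strategy by Lemma~\ref{lem:sparse}.

An edge of $W$ with $\lambda_3\ge i$ leads from $y$ to $y'$, or it is cut by an $i$-mark of one of the tracks. The $i$-marks in $\cJ_i$ cut $\Oh(r^2Q)$ edges in total. By Lemma~\ref{lem:shadow}, the boundaries that sit outside $W$ cut at most $r^2$ edges of $W$ per track. So all remaining edges and the at most $r$ components of $W$ contribute $\Oh(r^3)$ for each $W$, and there are at most $Q/r$ sets $W$.
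\end{proof}

\section{Completeness}\label{sec:complete}

We prove Proposition~\ref{prop:complete}. Each equation $\alpha=\beta\gamma$ of $\cS$ gives a product $x=yy'$ with $x=\sigma(\alpha)$, $y=\sigma(\beta)$, and $y'=\sigma(\gamma)$. Choose $t$ with $|x|\le\ell_t$ for all these products.

For $i\le t$ let $\cW_i$ consist of the windows of Lemma~\ref{lem:windows} for all products. Add the traces $x$ themselves to $\cW_t$, and put $\cW_{t+1}=\emptyset$. Apply Lemma~\ref{lem:count} to the lists $\cW_i\cup\cW_{i+1}$, with $Q\in\Oh(r^4n)$. We obtain a strategy, fixed from now on, and a number $\Lambda\in\Oh(r^6n)$ with
\begin{equation}\label{eq:Lambda}
\sum_{W\in\cW_i\cup\cW_{i+1}}|\cl{W,\lambda_3}_i|\le\Lambda\qquad(0\le i\le t).
\end{equation}

\subsection{The states}

Let $\lambda\in\{\lambda_1,\lambda_2\}$, and let $C$ be an $i$-cluster of $\lambda$ in one of the products. Since $\lambda\le\lambda_3$, it is a union of $i$-clusters of $\lambda_3$. The \emph{identity of $C$} is the equation
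\[
\cl{C,\lambda}_i=\cl{C,\lambda_3}_i .
\]
Its left side is a single piece. Up to $\equiv$, it depends only on the trace $C$ with the truncations of $\lambda_1$ and $\lambda_2$ at $i$. If $C$ has no $i$-bad edge, then both sides are the same piece, and we call the identity trivial.

Let $\cE_i$ contain every nontrivial identity of an $i$-cluster once, up to $\equiv$. Let $\cS_i$ be the system with the equations $\cE_i$. Its variables are the pieces outside $A$ that occur in $\cE_i$, together with their images under the involution. Each has the constraints $\rho$ and $\mu$ of its underlying trace, which we call its \emph{value}. The $0$-clusters are single positions, so $\cS_0$ is the final state.

By Lemma~\ref{lem:windows}, each equation of $\cE_i$ is the identity of a cluster inside a window of $\cW_i$. We fix such a \emph{representative} cluster for each equation. For a fixed window and a fixed $\lambda$ these clusters are disjoint. Hence \eqref{eq:Lambda} gives, for $j=i$ and, if $i\ge1$, for $j=i-1$,
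\begin{equation}\label{eq:size}
\sum_{C\text{ representative for }\cE_i}|\cl{C,\lambda_3}_j|\le2\Lambda .
\end{equation}
In particular, $\cS_i$ has $\Oh(\Lambda)$ variables, and its equations have total length $\Oh(\Lambda)$.

\begin{lemma}\label{lem:rewrite}
Let $\lambda\in\{\lambda_1,\lambda_2\}$, and let $W$ be $x$ or an $(i+1)$-cluster of $\lambda$. Then $\cl{W,\lambda}_i$ can be rewritten into $\cl{W,\lambda_3}_i$ by swaps and the equations $\cE_i$, through words of length at most $|\cl{W,\lambda_3}_i|$.
\end{lemma}

\begin{proof}
Replace each letter by the right side of the identity of its cluster, and use \eqref{eq:split}.
\end{proof}

\subsection{The substitutions}

Define $g(X)=\cl{\sigma(X),\lambda_{\sigma(X)}}_t$ for the variables $X$ of $\cS$. For $i<t$ and a variable $c$ of $\cS_{i+1}$, let $\delta_i(c)=\cl{c}_i$ be the nonempty word that lists the $i$-clusters of the piece $c$. Let $\cS_t^+$ be $\cS_t$ with the pieces outside $A$ that occur in the images of $g$ added as variables. For $i<t$ define $\cS_i^+$ in the same way from $\cS_i$ and $\delta_i$.

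These substitutions preserve values. They respect the involution up to $\equiv$; for $g$ this is the equality $\lambda_{\bar w}=\lambda_w$. So they satisfy the first condition of Definition~\ref{def:valid}. Their total lengths are $\Oh(\Lambda)$. For $g$ this follows from \eqref{eq:Lambda}, because every variable is the left side of an equation. For $\delta_i$ it follows from \eqref{eq:size}, because $|\cl{C,\lambda}_i|\le|\cl{C,\lambda_3}_i|$. Thus all $\cS_i$ and $\cS_i^+$ are states, after renaming variables, if $c_0$ is large enough.

We check the second condition. For an equation $\alpha=\beta\gamma$ of $\cS$ we have
\[
g(\alpha)\equiv\cl{x,\lambda_1}_t,\qquad g(\beta\gamma)\equiv\cl{x,\lambda_2}_t .
\]
By Lemma~\ref{lem:rewrite}, both words can be rewritten into $\cl{x,\lambda_3}_t$, which has length at most $\Lambda$. So $g$ is valid from $\cS$ to $\cS_t^+$.

Next consider an equation of $\cE_{i+1}$ with representative $C$. By \eqref{eq:split}, $\delta_i$ maps its two sides, up to $\equiv$, to $\cl{C,\lambda}_i$ and $\cl{C,\lambda_3}_i$. Lemma~\ref{lem:rewrite} rewrites one into the other through words of length at most $\Lambda$. So $\delta_i$ is valid from $\cS_{i+1}$ to $\cS_i^+$.

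\subsection{Removing the additional variables}

It remains to go from $\cS_i^+$ to $\cS_i$. Let $c$ be an additional variable with value $v\neq1$. Neither $c$ nor $\bar c$ occurs in an equation, so we can spell out $v$ step by step.

If $|v|\le\max(2,r)$, replace $c$ by a word for $v$, treat $\bar c$ accordingly, and drop both variables. Otherwise there are two cases.
\begin{itemize}
\item If $c\ne\bar c$, write $v=av'$ with $a\in A$ and substitute $c\mapsto ac$ and $\bar c\mapsto\bar c\bar a$.
\item If $c=\bar c$, then $v=\bar v$, and the involution induces an order-reversing bijection $p\mapsto\bar p$ of the positions of $v$. If it fixed all minimal positions, then all positions would be isolated and $|v|\le r$. So some minimal position $p$ differs from the maximal position $\bar p$. Hence $v=av'\bar a$ with $v'=\ov{v'}$, and we substitute $c\mapsto ac\bar a$.
\end{itemize}
In both cases the new value of $c$ is the shorter trace $v'\ne1$. We keep $\rho(c)$ and change $\mu(c)$ to $\mu(v')$. These substitutions are valid and nonerasing, and they preserve values. Repeating them leads to $\cS_i$.

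Altogether we have a path
\[
\cS\xrightarrow{\;g\;}\cS_t^+\to\cdots\to\cS_t\xrightarrow{\;\delta_{t-1}\;}\cS_{t-1}^+\to\cdots\to\cS_0 .
\]
Every substitution preserves values, so the composition maps each $X$ to a word for $\sigma(X)$. This proves Proposition~\ref{prop:complete}.\qed

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

We prove the theorem in the form of Remark~\ref{rem:more}. Introduce unconstrained variables for the prefixes of both sides of all equations, and add $X=X\cdot1$ for every variable. This gives a triangular system of size $n'\in\Oh(n)$. Choosing a permitted value $\mu(X)$ for every variable turns it into a system in the strict sense, which we call a \emph{start system}. The solutions of the start systems restrict to exactly the solutions of the input.

Let $K=\lceil c_0r^6n'\rceil$. The alphabet $\widehat C$ consists of $A$, the $K$ names, and $d_1,\dots,d_k$. Substitutions are extended to $\widehat C$ by the identity.

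\paragraph{A first automaton.}
The NFA $\cB$ has the states of Definition~\ref{def:valid} and a new initial state. For each valid substitution $h$ from a start system to a state $\cS'$, there is a transition from the initial state to $\cS'$ with label $d_j\mapsto h(X_j)$. The other transitions are the nonerasing valid substitutions that do not start at the final state. By Lemma~\ref{lem:sound} and Proposition~\ref{prop:complete}, $\cB$ satisfies \eqref{eq:main}.

\paragraph{Cycles.}
Extend each noninitial state by the set $D$ of variables that occur in the current images of $d_1,\dots,d_k$. A transition $h$ replaces $D$ by the set of variables that occur in $h(D)$. Call it \emph{growing} if $|h(X)|\ge2$ for some $X\in D$. Keep the initial transitions, and replace the others as follows. Each path of nongrowing transitions, followed by one transition that is growing or enters the final state, becomes a single transition. Its label is the composition, restricted to $D$. This does not change the set \eqref{eq:main}. Let $\cA$ be the result after trimming.

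If $\cA$ has no cycle, then it has finitely many paths, and the set \eqref{eq:main} is finite. Now suppose that $\cA$ has a cycle. Every transition on it increases the total length of the images of $d_1,\dots,d_k$, and no later transition decreases this length. As $\cA$ is trim, the set \eqref{eq:main} contains arbitrarily long tuples.

\paragraph{Space.}
Since $r\le n$, a symbol takes $\Oh(\log n)$ bits. A state also stores $r+\nu$ bits of constraints for each variable. So states, substitutions, and the words in Definition~\ref{def:valid} fit into
\[
s\in\Oh\bigl(r^6n(r+\nu+\log n)\bigr)
\]
bits. Validity is checked by guessing the rewriting steps one at a time. On $D$, a composition of nongrowing transitions maps letters to letters, so it also fits into this space. A label of $\cA$ is stored as such a mapping together with one substitution.

Hence the existence of a transition, reachability, and the existence of a cycle in $\cA$ are all decidable in $\NSPACE(s)$. This class is closed under complementation \cite{Imm88,Sze88}. So the transducer can run through all candidates for transitions and print exactly those that lie on an accepting path. For $\nu\in\Oh(\log|N|)$ we have $s\in\Oh(r^7n\log(n|N|))$.\qed

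\section{Conclusion and outlook}

When constraints are part of the input, partial commutation does not raise the complexity of word equations: the problem is $\PSPACE$-complete for a free monoid, and it stays so when an arbitrary commutation graph is added to the input. We have not tried to optimize the exponent $7$.

The main remaining question concerns systems with simple constraints or none. In \cite{DJKT}, satisfiability and finiteness are conjectured to be $\NP$-complete for a natural class of constraints. We neither prove nor refute this. Already for free monoids without constraints it amounts to the conjecture of Plandowski and Rytter \cite{PR98}, which is still open; see \cite{DNT26}. Our bound on shortest solutions is now doubly exponential uniformly in the graph, as it is for free monoids, while a singly exponential bound is not known in either case.

\end{document}
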